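# Affine $BC_n$ Jacobi polynomials as spherical functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oblomkov realized the $BC_n$ Jacobi polynomials, for a discrete set of multiplicities, through vector-valued spherical functions for $(GL_{m+n},GL_m\times GL_n)$. We show that his formula is the constant term of a theta function identity for an affine symmetric pair. The identity holds for all $m\ge n$ and has five complex parameters, the couplings of the elliptic Inozemtsev system.

## 1. Introduction

**Known results.** Oblomkov's main theorem [Ob, Theorem 2] has two parts.

1. For integers $\kappa_2\ge0$ and $\kappa_3\ge\kappa_1+\kappa_3\ge0$, certain spherical functions on $GL_{m+n}$ equal an explicit product times the Heckman–Opdam polynomials [HO] with multiplicities $(\kappa_1+m-n,\ \kappa_2+1,\ \kappa_3+\frac12)$.
2. The even Casimir elements have commuting radial parts with leading terms $2^{1-2j}\sum_i\partial_{x_i}^{2j}$.

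Fehér and Pusztai [FP] obtained the Hamiltonian for three arbitrary nonnegative integer parameters. Quantum group versions are due to Oblomkov and Stokman [OS]; see Schlösser [Sch] for recent work. Stokman and Reshetikhin [SR] developed formal spherical functions of Verma modules for split pairs. All these results concern finite type.

In affine type, Etingof, Frenkel and Kirillov [EFK, EK] treated the group case, which gives affine Jack polynomials of type $A$. Beyond the group case, the best result I know is Kolb's [Ko], for $\widehat{\mathfrak{sl}}_2$. He found the branching rule and identified the radial Casimir operator with the one-particle non-stationary Inozemtsev operator. He proved Weyl group invariance and convergence when the left and right characters coincide, and suggested that the theory should extend to higher rank.

**New results.** For every $m\ge n\ge1$ we prove the following.

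- For nonnegative integer parameters, we classify the integrable $\widehat{\mathfrak{sl}}_{m+n}$-modules that carry the relevant spherical functions. Each function is an explicit infinite product times an affine $BC_n$ Jacobi polynomial, and it converges for $|q|<1$.
- The same formula holds for all non-resonant complex couplings, including all positive ones. Already at $q=0$ this removes Oblomkov's integrality conditions.
- At the critical level, the centre of the completed enveloping algebra gives commuting integrals of the Inozemtsev Hamiltonian, as formal series in $q$, for all complex couplings. Integrability itself is known [Os]; the construction is what is new.

Setting $q=0$ recovers both parts of Oblomkov's theorem (§8). Throughout, $q$ is an elliptic nome. We do not treat quantum groups.

## 2. Statement of the theorem

### 2.1. Affine Jacobi polynomials

Let $\mathfrak a^*$ have basis $\varepsilon_1,\dots,\varepsilon_n,\Lambda,\delta$. Give it the symmetric bilinear form with $(\varepsilon_i,\varepsilon_i)=\frac12$, $(\Lambda,\delta)=1$, and all other pairings zero. Write $|\nu|^2=(\nu,\nu)$, and call $(\nu,\delta)$ the *level* of $\nu$. Put
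$$z_i=e^{2\varepsilon_i}=e^{2x_i},\quad q=e^{-\delta},\quad w=e^{2\Lambda},\qquad \partial_\beta e^\nu=(\beta,\nu)e^\nu,\quad \Delta e^\nu=|\nu|^2e^\nu .$$
At level $K$ we have $\Delta=\frac12\sum\partial_{x_i}^2-2Kq\partial_q$. Let
$$\beta_0=\delta-2\varepsilon_1,\qquad \beta_i=2\varepsilon_i-2\varepsilon_{i+1}\ \ (0<i<n),\qquad \beta_n=2\varepsilon_n .$$
Put $\Gamma_+=\sum\mathbb Z_{\ge0}\beta_i$, and write $\nu\le\lambda$ if $\lambda-\nu\in\Gamma_+$. The reflections in the $\beta_i$ generate an affine Weyl group $W$. It acts on the $z_i$ by permutations, inversions and the shifts $z_i\mapsto q^2z_i$.

Let $g=(\gamma;g_0,g_1,g_2,g_3)\in\mathbb C^5$. Let $\Xi$ consist of those signed monomials $\xi=\pm e^{-\beta_\xi}$ in the following table for which $\beta_\xi\in\Gamma_+$.

| $\xi$ | $q^{2j}z_i^{\pm1}z_l^{\pm1}$, $i<l$ | $q^{2j}z_i^{\pm1}$ | $-q^{2j}z_i^{\pm1}$ | $q^{2j+1}z_i^{\pm1}$ | $-q^{2j+1}z_i^{\pm1}$ |
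|---|---|---|---|---|---|
| $g_\xi$ | $\gamma$ | $g_0$ | $g_1$ | $g_2$ | $g_3$ |

With $F(\xi)=\xi/(1-\xi)^2$, define
$$h_g=\sum_{a=0}^3 g_a+2\gamma(n-1),\qquad \rho_g=h_g\Lambda+\sum_i\bigl(g_0+g_1+2\gamma(n-i)\bigr)\varepsilon_i,$$
$$\Theta_g=e^{\rho_g}\prod_{\xi\in\Xi}(1-\xi)^{g_\xi},\qquad \mathcal V_g=\sum_{\xi\in\Xi}|\beta_\xi|^2g_\xi(g_\xi-1)F(\xi).$$
The pairings of $\rho_g$ with $\beta_0$, $\beta_i$ ($0<i<n$) and $\beta_n$ are $g_2+g_3$, $2\gamma$ and $g_0+g_1$. Up to a function of $q$, $2\mathcal V_g$ is the Inozemtsev potential
$$2\gamma(\gamma-1)\sum_{i<l}\bigl(\wp(x_i-x_l)+\wp(x_i+x_l)\bigr)+\sum_{i,a}g_a(g_a-1)\wp(x_i+\omega_a).$$
Here $\wp$ has periods $\pi\sqrt{-1}$ and $\log q$, and the $\omega_a$ are the four half-periods, with $\omega_0=0$.

Taking products over $j\ge1$, put
$$P_0=\prod(1-q^{2j}),\quad P_1=\prod(1+q^{2j}),\quad P_2=\prod(1-q^{2j-1}),\quad P_3=\prod(1+q^{2j-1}).$$
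Then $P_1P_2P_3=1$. Define
$$Z_g=P_0^{\,2n(n-1)\gamma^2+n\sum_a g_a^2}\,P_1^{\,2n(g_0g_1+g_2g_3)}\,P_2^{\,2n(g_0g_2+g_1g_3)}\,P_3^{\,2n(g_0g_3+g_1g_2)}.$$
All complex powers of the $P_a$ are normalized to be $1$ at $q=0$.

Call $g$ *admissible* if $2(\rho_g,\beta)\notin\mathbb Z_{\le0}$ for every nonzero $\beta\in\Gamma_+$. This holds generically, and whenever $\gamma$, $g_0+g_1$ and $g_2+g_3$ have positive real parts. Taking $\beta=\delta$ shows that $2k+h_g\ne0$ for all integers $k\ge0$. For admissible $g$, put $\widehat\Theta_g=Z_g^{1/h_g}\Theta_g$.

For an integer $k\ge0$, let $\mathcal P_k=\{\mu\in\mathbb Z^n:k\ge\mu_1\ge\dots\ge\mu_n\ge0\}$. For $\mu\in\mathcal P_k$, put
$$\hat\mu=2k\Lambda+2\sum\mu_i\varepsilon_i,\qquad \vartheta_\mu=\sum_{\nu\in W\hat\mu}e^\nu .$$
The following definition of the affine Jacobi polynomials $J_\mu$ is modelled on [HO, EK]. We suppress $k$ from the notation.

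**Proposition 1.** *Let $g$ be admissible and $\mu\in\mathcal P_k$. There is a unique series*
$$J_\mu=\vartheta_\mu+\sum_{\nu\in\mathcal P_k,\ \hat\nu-j\delta<\hat\mu}c_{\nu j}\,q^j\vartheta_\nu$$
*such that $\widehat\Theta_gJ_\mu$ solves the non-stationary Inozemtsev equation*
$$(\Delta-\mathcal V_g)\,\widehat\Theta_gJ_\mu=|\hat\mu+\rho_g|^2\,\widehat\Theta_gJ_\mu .$$
*It converges for $|q|<1$ and $z\in(\mathbb C^\times)^n$. For fixed $0<|q|<1$, the $J_\mu$ with $\mu\in\mathcal P_k$ form a basis of the $W$-invariant holomorphic functions $w^kf(z)$. At $q=0$, $w^{-k}J_\mu$ is the monic Heckman–Opdam polynomial with short, medium and long multiplicities $(g_0-g_1,\gamma,g_1)$.*

### 2.2. The symmetric pair

Put $N=m+n$ and $r=m-n\ge0$. Let $i'=i$ for $n<i\le m$, and $i'=N+1-i$ otherwise. Let $T=\sum_iE_{ii'}$. On
$$\mathfrak g=\mathfrak{sl}_N[t^{\pm1}]\oplus\mathbb Cc\oplus\mathbb Cd$$
define an involution by
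$$\theta(Xt^j)=TXT\,t^{-j},\qquad\theta c=-c,\qquad\theta d=-d.$$
It preserves the standard invariant form, which extends the trace form. Let $\mathfrak k=\mathfrak g^\theta$.

Let $\mathfrak a$ have the basis $E_{ii}-E_{i'i'}$ ($i\le n$), $c$, $d$, dual to $\varepsilon_i,\Lambda,\delta$. Its centralizer is $\mathfrak a\oplus\mathfrak m$, where $\mathfrak m\subset\mathfrak k$ is the traceless part of $\bigoplus_{i\le n}\mathbb C(E_{ii}+E_{i'i'})\oplus\mathfrak{gl}_r$.

The positive restricted roots $\alpha$ are the nonzero restrictions to $\mathfrak a$ of the standard positive roots. They generate a monoid $Q_+$ with $\Gamma_+\subset Q_+\subset\frac12\Gamma_+$. Put $\mathfrak n=\bigoplus_{\alpha>0}\mathfrak g_\alpha$.

Fix $\ell=(\kappa;\ell_0,\ell_1,\ell_2,\ell_3)\in\mathbb C^5$. For $X=\sum X_jt^j\in\mathfrak k$, let $\sigma_{\rm ev}(X)$ and $\sigma_{\rm odd}(X)$ be the sums of $\frac12\operatorname{tr}(TX_j)$ over even and odd $j$. These are characters of $\mathfrak k$, because $X(\pm1)$ commutes with $T$. Put
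$$\chi=(\ell_1-\ell_0)\sigma_{\rm ev}+(\ell_3-\ell_2)\sigma_{\rm odd}.$$

Evaluation at $t=1$ maps $\mathfrak k$ to $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$, acting on the $\pm1$ eigenspaces of $T$. Let $E^\pm_{il}$ be the matrix units for the bases $(\mathbf e_i\pm \mathbf e_{i'})/\sqrt2$, $i\le n$, supplemented in the $+$ case by $\mathbf e_{n+1},\dots,\mathbf e_m$. We use two modules.

- $U_+$ is the parabolic Verma module of $\mathfrak{gl}_m$ with Levi factor $\mathfrak{gl}_n\oplus\mathfrak{gl}_r$ and highest weight $(\ell_0^{\,n},0^r)$. Its highest vector is $u_+$.
- $U_-$ is spanned by the monomials $\zeta^p$ with $p\in(\kappa+\mathbb Z)^n$ and $\sum p_i=n\kappa$. The action is $E^-_{il}=\zeta_i\partial_{\zeta_l}-(\kappa+\ell_0)\delta_{il}$.

Define a $\mathfrak k$-module and a vector in it by
$$U=U_+\otimes U_-\otimes\mathbb C_{\chi+2(\ell_2-\ell_0)\sigma_{\rm odd}},\qquad u_0=u_+\otimes(\zeta_1\cdots\zeta_n)^\kappa .$$
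If $\ell\in\mathbb Z_{\ge0}^5$, we also have a finite-dimensional subquotient $U^{\rm fin}$. It is obtained by replacing $U_+$ with its irreducible quotient and $U_-$ with its polynomial submodule.

In either module, *the vectors on which $\mathfrak m$ acts by $\chi$ form the line $\mathbb Cu_0$.* Indeed, $\sigma_{\rm odd}$ vanishes on $\mathfrak m$, and the identity matrix kills $U_+\otimes U_-$. So these are the vectors of $U_+\otimes U_-$ killed by $\mathfrak{gl}_r$ and by all $E_{ii}^++E_{ii}^-$ with $i\le n$. The centre of $\mathfrak{gl}_r$ singles out $u_+$, and the remaining conditions single out the monomial.

A *spherical datum* $(V,\varphi,v)$ consists of:

- a $\mathfrak g$-module $V=\bigoplus V_\nu$ whose $\mathfrak a$-weights lie in $\lambda-Q_+$ for some $\lambda$;
- a $\mathfrak k$-map $\varphi$ from $V$ to $U$ or $U^{\rm fin}$;
- a *$\chi$-vector* $v=(v_\nu)\in\prod V_\nu$, meaning that $Xv=\chi(X)v$ for all $X\in\mathfrak k$.

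Each $\varphi(v_\nu)$ lies in $\mathbb Cu_0$. The *spherical function* is the scalar series $\Psi$ defined by
$$\Psi\,u_0=\sum_\nu\varphi(v_\nu)e^\nu .$$

Let $M(\lambda)$ be induced from the character $(\chi,\lambda,0)$ of $\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$, with generator $v_\lambda$. Let $L(\lambda)$ be its irreducible quotient.

### 2.3. The main theorem

Put
$$s=\bigl(1;\,r+\tfrac12,\tfrac12,\tfrac12,\tfrac12\bigr),\qquad g=\ell+s,\qquad b=2n-1+r^2,$$
$$Y=P_0^{(r^3-r)/2}\prod_{a=1}^3\bigl(P_0^{1/2}P_a\bigr)^{2nr(\ell_a-\ell_0)^2/N}.$$
For admissible $g$ and $\mu\in\mathcal P_k$, define
$$\Phi_\mu=P_0^{-b/2}\,Z_g^{1/h_g}\,Y^{1/(2k+h_g)}\;\Theta_\ell\;J_\mu. \tag{1}$$

**Theorem.**

**(a)** *Let $\ell\in\mathbb Z^5_{\ge0}$. Consider an integrable highest weight module whose highest weight vanishes on $d$. It has both a nonzero $\mathfrak k$-map $\varphi$ to $U^{\rm fin}$ and a nonzero $\chi$-vector $v$ if and only if it is $L(\rho_\ell+\hat\mu)$ for some $k\ge0$ and $\mu\in\mathcal P_k$. In that case $\varphi$ and $v$ are unique up to scalars, and they can be scaled so that $\Psi=\Phi_\mu$.*

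**(b)** *Let $g\in\mathbb C^5$ be admissible, $\mu\in\mathcal P_k$ and $\lambda=\rho_\ell+\hat\mu$. There is a $U$-valued spherical datum with $\Psi=\Phi_\mu$ in which $V$ has the character of $M(\lambda)$. If $M(\lambda)$ is irreducible, then $V=M(\lambda)$, and $\varphi,v$ are unique up to scalars. Irreducibility holds for $g$ outside a countable union of hyperplanes.*

**(c)** *Let $g\in\mathbb C^5$ be arbitrary. At level $-N$, the higher Sugawara operators $S_j$ ($j\ge2$; see §7) have pairwise commuting radial parts $\mathcal D_j$. These are differential operators in $x$ with coefficients in $\mathbb C(e^{x_1},\dots,e^{x_n})[[q]]$, and*
$$\mathcal D_{2j}=2^{1-2j}\sum_i\partial_{x_i}^{2j}+\text{lower order terms},$$
$$\Theta_s\mathcal D_2\Theta_s^{-1}=\tfrac12\sum_i\partial_{x_i}^2-\mathcal V_g+\text{a function of }q.$$

When $m=n$ we have $Y=1$. Then $J_\mu$ is exactly the quotient of two spherical functions, and the denominator is the explicit product (1) with $k=0$.

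## 3. Proof of Proposition 1

The next identity is a form of [LT, Corollary 3.1]. We include a proof to fix the constant.

**Lemma 2.** *For every $g$, $\ (\Delta-\mathcal V_g)\Theta_g=\bigl(|\rho_g|^2+2q\partial_q\log Z_g\bigr)\Theta_g$.*

*Proof.* The gradient of $\log\Theta_g$ is
$$\mathbf A=\rho_g+\sum_\xi g_\xi\frac{\xi}{1-\xi}\,\beta_\xi .$$
Its divergence is $-\sum g_\xi|\beta_\xi|^2F(\xi)$. Hence
$$\mathcal G:=\Theta_g^{-1}(\Delta-\mathcal V_g)\Theta_g=|\mathbf A|^2-\sum_\xi g_\xi^2|\beta_\xi|^2F(\xi).$$

The reflection in $\beta_i$ inverts those $\xi$ with $\beta_\xi=\beta_i$ and permutes the others, preserving $g_\xi$. It subtracts $\bigl(\sum_{\beta_\xi=\beta_i}g_\xi\bigr)\beta_i$ from $\rho_g$. Therefore $\mathbf A$ is $W$-equivariant and $\mathcal G$ is $W$-invariant.

Fix $0<|q|<1$. The double pole of $\mathcal G$ along a divisor $\xi=1$ cancels. There is no simple pole either, since $\mathcal G$ is invariant under the reflection that fixes this divisor pointwise. Thus $\mathcal G$ is holomorphic on the compact torus $(\mathbb C^\times/q^{2\mathbb Z})^n$. It therefore equals the $z$-constant term of its expansion in the $\xi$.

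For $p\in\mathbb Z^n$, let $H_p(j)=\sum g_\xi(\xi|_{z=1})^j$, summed over the $\xi$ whose $z$-dependence is $z^{-p}$. All vectors $p$ that occur are primitive, so the constant term is
$$|\rho_g|^2-2\sum_p(p\cdot p)\sum_{j\ge1}H_p(j)H_{-p}(j).$$
For each of the $2n(n-1)$ vectors with $p\cdot p=2$, the product $H_p(j)H_{-p}(j)$ equals $\gamma^2q^{2j}/(1-q^{2j})^2$. For each of the $2n$ vectors with $p\cdot p=1$, it equals
$$\frac{(G_j^2+G_j'^2)q^{2j}+G_jG'_j(q^j+q^{3j})}{(1-q^{2j})^2},\qquad G_j=g_0+(-1)^jg_1,\quad G_j'=g_2+(-1)^jg_3 .$$
Finally, expanding in geometric series gives
$$\sum_{j\ge1}\frac{(\pm1)^jq^{2j}}{(1-q^{2j})^2}=-\tfrac12q\partial_q\log P_{0\text{ or }1},\qquad \sum_{j\ge1}\frac{(\pm1)^j(q^j+q^{3j})}{(1-q^{2j})^2}=-q\partial_q\log P_{2\text{ or }3},$$
where the upper sign goes with $P_0$ and $P_2$. Substitution proves the lemma. ∎

*Proof of Proposition 1.* For $k>0$ we have
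$$\vartheta_\mu=w^k\sum_\nu q^{(\nu\cdot\nu-\mu\cdot\mu)/2k}z^\nu .$$
The sum runs over the orbit of $\mu$ under signed permutations and translations by $2k\mathbb Z^n$. It converges for $|q|<1$. At $q=0$ it is $w^k$ times the finite orbit sum.

The set $\mathcal P_k$ is a fundamental domain for this action. So every invariant holomorphic function $w^kf$ equals $\sum_{\nu\in\mathcal P_k}c_\nu\vartheta_\nu$, where $c_\nu$ is the coefficient of $z^\nu$ in $f$. For $k=0$ the invariants are constants.

By Lemma 2, the operator $\mathcal L=\widehat\Theta_g^{-1}(\Delta-\mathcal V_g)\widehat\Theta_g$ is
$$\mathcal L=\Delta+2\partial_{\mathbf A}+|\rho_g|^2-\frac2{h_g}(q\partial_q\log Z_g)\,\partial_\delta .$$
It commutes with $W$. It preserves holomorphic invariants, because $\partial_{\beta_\xi}$ of an invariant vanishes on $\xi=1$. Thus $\mathcal L\vartheta_\mu=\sum_\nu a_{\mu\nu}(q)\vartheta_\nu$. The $a_{\mu\nu}$ are holomorphic for $|q|<1$. To see this at $q=0$, compute Laurent coefficients on a fixed torus with $|z_1|>\dots>|z_n|>1$.

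We have $\mathcal Le^\eta=|\eta+\rho_g|^2e^\eta+$ lower terms, so $\mathcal L$ is triangular on the $q^j\vartheta_\nu$. Suppose $\eta=\hat\nu-j\delta<\hat\mu$, and put $\beta=\hat\mu-\eta$. Then
$$|\hat\mu+\rho_g|^2-|\eta+\rho_g|^2=(\beta,\hat\mu+\eta)+2(\beta,\rho_g). \tag{2}$$
The first summand is a nonnegative integer, so (2) is nonzero by admissibility. This determines $J_\mu$ recursively. Its coefficients are rational in $g$, with denominators that are products of $h_g$ and the numbers (2).

Write $J_\mu=\sum_\nu C_{\mu\nu}(q)\vartheta_\nu$, and let $E=\operatorname{diag}\bigl(|\hat\mu+\rho_g|^2\bigr)$. The eigenvalue equations become
$$2(2k+h_g)\,q\partial_qC=Ca-EC .$$
The only singularity of this linear system in the unit disc is a simple pole at $0$. Its formal power series solution $C$ therefore converges in the whole disc. Since $C(0)$ is unitriangular, Liouville's formula shows that $\det C$ never vanishes. This proves the basis statement.

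At $q=0$, the $x$-dependence of $\Theta_g$ is a constant multiple of
$$\prod_i\sinh^{g_0-g_1}(x_i)\sinh^{g_1}(2x_i)\prod_{i<l}\sinh^\gamma(x_i-x_l)\sinh^\gamma(x_i+x_l).$$
The conditions defining $J_\mu$ then reduce to those defining the Heckman–Opdam polynomial. ∎

## 4. The radial part of the Casimir operator

We use Harish-Chandra's method in the algebraic form of [CM, Ko]. Given a spherical datum and $X\in U(\mathfrak g)$, put
$$\langle X\rangle=\sum_\nu\varphi(Xv_\nu)e^\nu .$$
Let $\alpha>0$ and $e\in\mathfrak g_\alpha$. Put $f=\theta e$, $y=e+f\in\mathfrak k$ and $p=e^{-\alpha}$. The equivariance of $\varphi$ and the relation $ev_{\nu-\alpha}+fv_{\nu+\alpha}=\chi(y)v_\nu$ give
$$\langle yX\rangle=y\langle X\rangle,\qquad\langle Xe\rangle+p^2\langle Xf\rangle=p\chi(y)\langle X\rangle. \tag{3}$$

In each $\mathfrak g_\alpha$, choose a basis that is orthonormal for the nondegenerate symmetric form $(X,\theta X')$. For a basis vector $e$, the bracket $[e,f]$ lies in $\mathfrak a$ and is dual to $\alpha$.

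The Weyl vector $\rho$ of $\mathfrak g$ restricts to $\rho_s$ on $\mathfrak a$. So the Casimir operator [Kac, §2.5] is
$$\Omega=\Omega_{\mathfrak a}+\Omega_{\mathfrak m}+2\sum_{\alpha>0}\sum_e fe,$$
where $\Omega_{\mathfrak m}\in U(\mathfrak m)$ and $\Omega_{\mathfrak a}$ acts on $V_\nu$ by $(\nu,\nu+2\rho_s)$. The operator $\Omega'=\Omega-\chi(\Omega_{\mathfrak m})$ acts on $M(\lambda)$ by $(\lambda,\lambda+2\rho_s)$.

**Lemma 3.** *Put $D=P_0^{b/2}\Theta_s$. For every spherical datum, $\langle\Omega'\rangle=(R\Psi)u_0$, where*
$$DRD^{-1}=\Delta-\mathcal V_g-|\rho_s|^2+2q\partial_q\log Y .$$
*Moreover, $Re^\nu=(\nu,\nu+2\rho_s)e^\nu+$ lower terms.*

*Proof.* Taking $X=1$ and $X=e$ in (3) gives
$$(1-p^2)\langle e\rangle=p(\chi(y)-py)\Psi u_0,\qquad(1-p^2)\langle fe\rangle=p^2\partial_\alpha\Psi\,u_0+(y-p\chi(y))\langle e\rangle .$$
Hence
$$\langle fe\rangle=\frac{p^2}{1-p^2}\partial_\alpha\Psi\,u_0+\Psi\,\frac{p\,(y-p\chi(y))(\chi(y)-py)}{(1-p^2)^2}\,u_0 .$$
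If $\chi(y)=0$, the last fraction is $-F(p^2)y^2$. If $yu_0=Au_0$ and $\chi(y)=B$, it acts on $u_0$ by
$$-\Bigl(\frac{A-B}2\Bigr)^2F(p)-\Bigl(\frac{A+B}2\Bigr)^2F(-p).$$
There are four kinds of restricted root.

1. **$\alpha=\pm\varepsilon_i\pm\varepsilon_l+j\delta$, of multiplicity $2$.** Here $\chi(y)=0$. The two matrix units spanning $\mathfrak g_\alpha$ are dual to each other for our form. Their elements $y$ act as $E^+_{il}\pm E^-_{il}$ and $E^+_{li}\pm E^-_{li}$, with equal signs. Thus
$$\sum_ey^2u_0=(E^-_{il}E^-_{li}+E^-_{li}E^-_{il})u_0=2\kappa(\kappa+1)u_0 .$$

2. **$\alpha=\pm\varepsilon_i+j\delta$, of multiplicity $2r$.** Again $\chi(y)=0$. The matrix units form dual pairs, whose elements $y$ act as $\sqrt2E^+_{il}$ and $\sqrt2E^+_{li}$ for $n<l\le m$. Thus $\sum_ey^2u_0=2r\ell_0u_0$.

3. **$\alpha=\pm2\varepsilon_i+j\delta$, of multiplicity $1$.** Here $y(1)=E^+_{ii}-E^-_{ii}$ contributes $2\ell_0$ to $A$. So $(A,B)=(\ell_1+\ell_0,\ell_1-\ell_0)$ for even $j$, and $(A,B)=(\ell_3+\ell_2,\ell_3-\ell_2)$ for odd $j$.

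4. **$\alpha=j\delta$, of multiplicity $b$.** For $e\in(\mathfrak a\cap\mathfrak{sl}_N)t^j$ we have $A=B=0$. For $e=Xt^j$ with $X\in\mathfrak m$, the pair $\bigl(\frac{A-B}2,\frac{A+B}2\bigr)$ equals $\operatorname{tr}(TX)\,(0,\ell_1-\ell_0)$ for even $j$, and $\operatorname{tr}(TX)\,(\ell_2-\ell_0,\ell_3-\ell_0)$ for odd $j$. Over an orthonormal basis of $\mathfrak m$, $\sum\operatorname{tr}(TX)^2=r-r^2/N=2nr/N$.

The potential terms from cases 1–3 add up to
$$-\sum_\xi|\beta_\xi|^2\ell_\xi(\ell_\xi+2s_\xi-1)F(\xi)=\mathcal V_s-\mathcal V_g .$$
The sums of $F(-q^{2j})$, $F(q^{2j-1})$ and $F(-q^{2j-1})$ over $j\ge1$ equal $-q\partial_q\log(P_0^{1/2}P_a)$ for $a=1,2,3$, respectively. So case 4 contributes
$$I(q)=\frac{4nr}N\sum_{a=1}^3(\ell_a-\ell_0)^2\,q\partial_q\log(P_0^{1/2}P_a).$$

Since $D=e^{\rho_s}\prod_{\alpha>0}(1-e^{-2\alpha})^{\dim\mathfrak g_\alpha/2}$, we obtain
$$R=\Delta+2\partial_{\nabla\log D}+\mathcal V_s-\mathcal V_g+I(q).$$
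This gives the last assertion of the lemma.

Finally, $h_s=N$, $Z_s=P_0^{n(b+r)}$ and $Nb-2n(b+r)=r^3-r$. Lemma 2 therefore yields
$$\frac{\Delta D}D=\mathcal V_s+|\rho_s|^2-(r^3-r)\,q\partial_q\log P_0 .$$
Substitute this into $D(\Delta+2\partial_{\nabla\log D})D^{-1}=\Delta-(\Delta D)/D$ to finish the proof. ∎

The series $D\Phi_\mu=Y^{1/(2k+h_g)}\widehat\Theta_gJ_\mu$ has level $2k+h_g$. Proposition 1 and Lemma 3 now give, for $\lambda=\rho_\ell+\hat\mu$,
$$R\Phi_\mu=(\lambda,\lambda+2\rho_s)\Phi_\mu,\qquad\Phi_\mu=e^\lambda+\text{lower terms}. \tag{4}$$

## 5. Integrable modules: proof of (a)

**Lemma 4.** *There is a unique $\mathfrak k$-map from $M(\lambda)$ to $U$ (or $U^{\rm fin}$) with $v_\lambda\mapsto u_0$, and a unique one to $\mathbb C_\chi$ with $v_\lambda\mapsto1$. Every $\mathfrak k$-map from $M(\lambda)$ to these modules is a multiple of the corresponding one. The $\chi$-vectors of $L(\lambda)$ correspond bijectively to the $\mathfrak k$-maps $L(\lambda)\to\mathbb C_\chi$.*

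*Proof.* We have $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$. By the PBW theorem, $M(\lambda)=U(\mathfrak k)\otimes_{U(\mathfrak m)}\mathbb C_\chi$ as a $\mathfrak k$-module. Frobenius reciprocity gives the first two statements.

The contravariant form identifies $\prod_\nu L(\lambda)_\nu$ with the full dual of $L(\lambda)$. Its anti-involution $Xt^j\mapsto X^{\top}t^{-j}$ preserves $\mathfrak k$ and $\chi$. This gives the last statement. ∎

**The classification.** Suppose an integrable highest weight module has a nonzero $\chi$-vector. By the same duality, it has a nonzero $\mathfrak k$-map to $\mathbb C_\chi$. Its top $\mathfrak a$-weight space is an irreducible $\mathfrak m$-module and generates the whole module under $\mathfrak k$. That space is therefore $\mathbb C_\chi$, and the module is some $L(\lambda)$.

Write $\lambda=K\Lambda+\sum\lambda_i\varepsilon_i$. The Dynkin labels $a_i$ of the highest weight satisfy
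$$a_0=K-\lambda_1,\qquad a_i=a_{N-i}=\tfrac12(\lambda_i-\lambda_{i+1})\quad(0<i<n).$$
If $r=0$, then $a_n=\lambda_n$. If $r>0$, then
$$a_n=\tfrac12(\lambda_n+\ell_0-\ell_1),\qquad a_m=\tfrac12(\lambda_n-\ell_0+\ell_1),\qquad a_i=0\quad(n<i<m).$$

Let $e_i,f_i$ be the Chevalley generators. The kernel of $M(\lambda)\to L(\lambda)$ is generated by the singular vectors $f_i^{a_i+1}v_\lambda$ [Kac, Corollary 10.4]. They generate it already under $\mathfrak k$, because $\mathfrak g$ is the sum of $\mathfrak k$ and the Borel subalgebra. So a map from Lemma 4 descends to $L(\lambda)$ exactly when it kills these vectors. Put $y_i=f_i+\theta f_i$. There are three cases.

*Case 1: $n<i<m$.* Here $f_iv_\lambda=0$ already in $M(\lambda)$.

*Case 2: $i=0$, or $i=n=m$.* Here $\theta f_i=e_i$, and we argue as in [Ko]. We have
$$f_i^{a_i+1}v_\lambda=\prod_{j=0}^{a_i}(y_i-a_i+2j)\,v_\lambda .$$
Indeed, the left side is a monic polynomial of degree $a_i+1$ in $y_i$ applied to $v_\lambda$. That polynomial must be the characteristic polynomial of $y_i$ on the irreducible $\mathfrak{sl}_2$-module of dimension $a_i+1$.

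The condition for $U^{\rm fin}$ is thus $a_i-A\in2\mathbb Z_{\ge0}$, where $A=\ell_2+\ell_3$ for $i=0$ and $A=\ell_0+\ell_1$ for $i=n$. The condition for $\mathbb C_\chi$ has $|\ell_3-\ell_2|$ or $|\ell_1-\ell_0|$ in place of $A$, so it follows from the condition for $U^{\rm fin}$.

*Case 3: all other $i$.* Here $\theta f_i$ is a positive root vector commuting with $f_i$, so $f_i^{a_i+1}v_\lambda=y_i^{a_i+1}v_\lambda$. Since $\chi(y_i)=0$, there is no condition for $\mathbb C_\chi$. For $U^{\rm fin}$ we need $y_i^{a_i+1}u_0=0$.

- For $0<i<n$, the powers of $y_i$ and $y_{N-i}$ act on $u_0$ as those of $\zeta_{i+1}\partial_{\zeta_i}$ and $\zeta_i\partial_{\zeta_{i+1}}$. The condition is $a_i\ge\kappa$.
- For $r>0$, the element $y_n$ acts as $\sqrt2E^+_{n+1,n}$, so the condition is $a_n\ge\ell_0$. The element $y_m$ acts as $\sqrt2E^+_{nm}$ and kills $u_0$.

Together these conditions say that $(\lambda-\rho_\ell,\beta_i)\in2\mathbb Z_{\ge0}$ for $0\le i\le n$. Equivalently, $\lambda=\rho_\ell+\hat\mu$ with $\mu\in\mathcal P_k$ for some $k$. Conversely, every such $\lambda$ has nonnegative integer labels. Uniqueness follows from Lemma 4, which also lets us normalize $\Psi$ to have leading term $e^\lambda$.

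**The formula.** We claim that every exponent $\nu$ of $\Psi$ or of $\Phi_\mu$ satisfies $|\nu|^2\le|\lambda|^2$.

For $\Psi$, this is the norm inequality for weights of an integrable module [Kac, Proposition 11.4(a)]. It applies because the full weights of $v_\nu$ and $v_\lambda$ have the same component, namely $\chi$, orthogonal to $\mathfrak a^*$.

For $\Phi_\mu$, note that $\Theta_\ell$ is holomorphic for $|q|<1$, since $\ell\in\mathbb Z_{\ge0}^5$. It is $W$-invariant up to sign, by the description of the simple reflections in Lemma 2. So the exponents of $\Phi_\mu$ form a $W$-stable subset of $\lambda-\Gamma_+$. Choose $\nu^+\in W\nu$ with $\lambda-\nu^+$ of minimal height. Then $(\nu^+,\beta_i)\ge0$ for all $i$, and
$$|\lambda|^2-|\nu|^2=(\lambda-\nu^+,\lambda+\nu^+)\ge0 .$$
This proves the claim.

Both $\Psi$ and $\Phi_\mu$ satisfy (4). Suppose their difference is nonzero, and let $\nu\ne\lambda$ be a maximal exponent in it. Lemma 3 gives
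$$0=|\lambda|^2-|\nu|^2+2(\rho_s,\lambda-\nu).$$
But the right side is positive, since $(\rho_s,\beta_i)>0$ for all $i$. Hence $\Psi=\Phi_\mu$. ∎

## 6. Complex couplings: proof of (b)

**Lemma 5.** *Let $X\in U(\mathfrak g)$ have degree at most $j$. There is a $U$-valued differential operator $\Pi(X)$ on $\mathfrak a$, of order at most $j$, such that $\langle X\rangle=\Pi(X)\Psi$ for every spherical datum. It has the following properties.*

1. *Its coefficients are polynomial in $\ell$, the $e^{-\alpha}$ and the $(1-e^{-2\alpha})^{-1}$.*
2. *If $X$ is a product of $j$ elements from $\mathfrak a$, $\mathfrak m$ and the $\mathfrak g_{\pm\alpha}$, not all in $\mathfrak a$, then its order is less than $j$.*
3. *If $X\in U([\mathfrak g,\mathfrak g])$, then it contains no derivative in $q$.*

*Proof.* We use induction on $j$. Modulo terms of lower degree, any chosen factor of a monomial can be moved to the right end. There a factor from $\mathfrak a$ acts by differentiation, and a factor from $\mathfrak m$ acts by $\chi$. For a root vector, (3) gives
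$$\langle X'e\rangle+\langle X'f\rangle=y\langle X'\rangle+\langle[X',y]\rangle,\qquad\langle X'e\rangle+p^2\langle X'f\rangle=p\chi(y)\langle X'\rangle .$$
The right sides involve only elements of degree less than $j$, and the system has determinant $p^2-1$. All three properties follow from this recursion. ∎

Let $\mathcal O$ be the local ring of $\mathbb C[\tau]$ at $\tau=0$. Lemmas 3–5 hold equally over the field $\mathbb C(\tau)$.

**Lemma 6.** *Let $(V,\varphi,v)$ be a spherical datum over $\mathbb C(\tau)$, with $\ell$ and $\lambda$ defined over $\mathcal O$. Suppose the coefficients of $\Psi$ lie in $\mathcal O$. Put $V_{\mathcal O}=\sum_\nu\mathcal O\,U(\mathfrak g)v_\nu$. Then $\varphi$ and $v$ induce a spherical datum on $V_{\mathcal O}/\tau V_{\mathcal O}$, with spherical function $\Psi|_{\tau=0}$.*

*Proof.* The module $V_{\mathcal O}$ is spanned by weight vectors. Each $\varphi(Xv_\nu)$ is a coefficient of $\Pi(X)\Psi$, so it lies in the natural $\mathcal O$-form of $U$. Thus $\varphi$ and $v$ can both be reduced modulo $\tau$. ∎

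We now use a deformation of Jantzen type. Put $\mathbf 1=(1;1,1,1,1)$ and $\varpi=\rho_{\mathbf 1}$, so that $(\varpi,\beta_i)=2$ for all $i$. Replacing $\ell$ by $\ell+\tau\mathbf 1$ does not change $\chi$.

For any complex $\lambda$, the module $M(\lambda+\tau\varpi)$ is irreducible over $\mathbb C(\tau)$. Otherwise it would contain a singular vector of $\mathfrak a$-weight $\lambda+\tau\varpi-\beta$ with $0\ne\beta\in Q_+$. The Casimir eigenvalues of the generator and of this vector would then differ by $2\tau(\varpi,\beta)$ plus a constant, which is nonzero.

By Lemma 4, this module carries a spherical function with leading term $e^{\lambda+\tau\varpi}$. The same comparison of eigenvalues shows that it is the only eigenfunction of $R$ with that leading term.

*Proof of (b).* Replace $g,\ell,\lambda$ by $g+\tau\mathbf1$, $\ell+\tau\mathbf 1$, $\lambda+\tau\varpi$. By admissibility and (2), the coefficients of $\Phi_\mu$ lie in $\mathcal O$. Equation (4) holds over $\mathbb C(\tau)$, since it holds for all but countably many complex $\tau$. So $\Phi_\mu$ is the normalized spherical function of $M(\lambda+\tau\varpi)$. Lemma 6 gives a complex spherical datum with the required function.

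It remains to find the character. Let $M_{\mathcal O}$ be the lattice generated by the highest vector, and let $M_{\mathcal O}^\vee$ be its graded dual lattice under the contravariant form. Both are $\mathfrak g$-stable. The map to $\mathbb C_\chi$ in Lemma 4 is defined over $\mathcal O$, so every $v_\nu$ lies in $M^\vee_{\mathcal O}$. Hence
$$M_{\mathcal O}\subset V_{\mathcal O}\subset M_{\mathcal O}^\vee .$$
Each weight space of $V_{\mathcal O}$ is therefore free of full rank, and the reduction has the character of $M(\lambda)$.

If $M(\lambda)$ is irreducible, the three lattices coincide, and Lemma 4 gives uniqueness. Reducibility requires an equality of Casimir eigenvalues. These equalities are countably many affine-linear equations in $g$, each nonconstant in the direction $\mathbf 1$. ∎

## 7. The critical level: proof of (c)

We use the following result of Feigin and Frenkel [FF], in the explicit form of Chervov and Molev [ChM, Theorem 3.3]. Let $E[i]$ be the matrix whose $(p,p')$ entry is the traceless part of $E_{pp'}$ times $t^i$. For each $j\ge2$ there is an infinite sum $S_j$ of normally ordered monomials in $\mathfrak{sl}_N[t^{\pm1}]$ with these properties:

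- Every monomial has length at most $j$ and total $t$-degree zero.
- The part of length $j$ is $\sum_{i_1+\dots+i_j=0}:\!\operatorname{tr}E[i_1]\cdots E[i_j]\!:$.
- $S_j$ commutes with $\mathfrak g$ on every smooth module of level $-N$.

At this level $S_2=\Omega$.

We first show that there are enough spherical data to detect differential operators.

**Lemma 7.** *For every $\ell$ and every $\lambda\in\mathfrak a^*$, there is a spherical datum with weights in $\lambda-Q_+$ and $\Psi=e^\lambda$.*

*Proof.* Keep $\ell$ fixed. Over $\mathbb C(\tau)$, each $M(\lambda+\tau\varpi-\beta)$ with $\beta\in Q_+$ has a spherical function with leading term $e^{\lambda+\tau\varpi-\beta}$. By triangularity, some infinite linear combination of these functions equals $e^{\lambda+\tau\varpi}$. This combination is a spherical function of the direct sum of the modules, since only finitely many summands contribute to each weight. Now apply Lemma 6. ∎

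*Proof of (c).* A monomial of $S_j$ has the form $X=X_-X_+$, where $X_-$ contains the negative modes and $X_+$ the nonnegative ones. Let $p$ be the $t$-degree of $X_+$. Only finitely many monomials have a given $p$.

In a datum with weights in $\lambda-Q_+$, the element $X_+$ kills $v_{\lambda-\beta}$ whenever $\beta(d)<p$. By Lemma 7, $e^{-\lambda}\Pi(X)e^\lambda=O(q^p)$ for every $\lambda$. So all coefficients of $\Pi(X)$ are $O(q^p)$.

The sum of the $\Pi(X)$ over the terms of $S_j$ therefore converges $q$-adically. Define $\mathcal D_j$ to be its $u_0$-component at level $-N$. By Lemma 5, $\mathcal D_j$ differentiates only in $x$ and has coefficients of the stated kind.

If $(V,\varphi,v)$ is a datum of level $-N$, then so is $(V,\varphi,S_jv)$, and its spherical function is $\mathcal D_j\Psi$. The $S_j$ commute with one another, so $[\mathcal D_i,\mathcal D_j]\Psi=0$. By Lemma 7, this commutator kills $e^\lambda$ for all $\lambda$ of level $-N$. Hence it is zero.

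By Lemma 5, the principal symbol of $\mathcal D_{2j}$ is the restriction of $\operatorname{tr}E[0]^{2j}$ to the span of the $\varepsilon_i$. The weight $\sum\lambda_i\varepsilon_i$ corresponds to a diagonal matrix with entries $\pm\lambda_i/2$ and zeros. The symbol is therefore $2^{1-2j}\sum\lambda_i^{2j}$.

Finally, multiplication by $\Theta_s$ takes level $-N$ to level $0$, where $\Delta=\frac12\sum\partial_{x_i}^2$. The formula for $\mathcal D_2$ follows from Lemma 3. ∎

## 8. The constant term, and examples

**Oblomkov's theorem.** Take
$$\ell=(\kappa_2;\ \kappa_1+\kappa_3,\ \kappa_3,\ 0,\ 0),\qquad k\ge\mu_1 .$$
The $d$-degree zero subspace of $L(\rho_\ell+\hat\mu)$ is a finite-dimensional irreducible $\mathfrak{sl}_N$-module. On $\mathfrak k\cap\mathfrak{sl}_N$, the module $U^{\rm fin}$ and the character $\chi$ are the left and right types used in [Ob]. So $\Psi|_{q=0}$, with the level factor removed, is Oblomkov's normalized spherical function $\tilde\Psi_\mu$.

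At $q=0$ the first three factors of (1) equal $1$. The factor $\Theta_\ell$ becomes his $\delta_{\vec\kappa}$, normalized to be monic. Also
$$(g_0-g_1,\gamma,g_1)=(\kappa_1+m-n,\ \kappa_2+1,\ \kappa_3+\tfrac12).$$
Thus the constant term of (a) is the first part of his theorem.

Only zero modes contribute to $\mathcal D_j|_{q=0}$. They form a central element of $U(\mathfrak{sl}_N)$ with symbol $\operatorname{tr}E^j$, and these elements generate the centre. The identity matrix of $\mathfrak{gl}_N$ acts on his functions by a fixed scalar. So the constant term of (c) gives the second part.

**Continuous multiplicities.** Take $g_2=g_3=1$ in (b) and pass to $d$-degree zero. This realizes every $BC_n$ Heckman–Opdam polynomial with $\operatorname{Re}\gamma>0$ and $\operatorname{Re}(g_0+g_1)>0$ through a formal spherical function of $\mathfrak{sl}_N$.

**Two examples.** For $m=n$, $\ell=(0;0,0,0,1)$ and $k=0$, the module is the basic representation. By Jacobi's triple product, (1) becomes
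$$\Psi=e^\Lambda P_0^{\frac12-n}\prod_{i=1}^n\sum_{j\in\mathbb Z}q^{j^2}z_i^j .$$
For $m=n=1$, $\ell=(0;0,0,1,1)$ and $k=0$, the left and right characters differ, and
$$\Psi=e^{2\Lambda}P_0^{3/4}P_1^{1/2}\prod_{j\ge1}(1-q^{4j-2}z^2)(1-q^{4j-2}z^{-2}).$$
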